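# Path-Complete Graphs and Quadratic Lyapunov Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeli, Athanasopoulos, Jungers and Philippe proved that every path-complete Lyapunov function induces a common Lyapunov function, a minimum of maxima of its pieces. For linear systems and quadratic pieces, we determine when this conclusion can be strengthened to a common *quadratic* Lyapunov function. This is possible if and only if a linear program read from the graph is feasible, and a weighted sum of the pieces then suffices. Otherwise no differentiable formula in the pieces works, and one explicit family of systems gives a counterexample for every such graph.

We then give an exact condition for one path-complete criterion to imply another. With one quadratic piece in the target criterion, the condition can be checked in polynomial time. With two pieces, we prove that it is undecidable. This settles the problem of algorithmically comparing path-complete graphs for quadratic pieces.

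## 1. Introduction

A linear switching system on $M$ modes is a tuple $\mathcal A=(A_1,\dots,A_M)$ of real $n\times n$ matrices, with dynamics
$$x(t+1)=A_{\sigma(t)}x(t),\qquad \sigma(t)\in[M]=\{1,\dots,M\}.$$
Many tests for stability under arbitrary switching fit the framework of Ahmadi, Jungers, Parrilo and Roozbehani [1]. Take a finite directed graph $\mathbf G=(S,E)$ with edges labeled by modes. A *solution* on $\mathbf G$ is a family of positive definite matrices $(V_s)_{s\in S}$, the *pieces*, such that
$$A_\sigma^\top V_qA_\sigma\preceq V_p\qquad\text{for all }(p,q,\sigma)\in E. \tag{1}$$
We write $V(x)=x^\top Vx$. The graph is *path-complete* if every finite word labels a path, and a solution then certifies stability. A common quadratic Lyapunov function is a solution on the graph $\mathbf G^\star$ with one node and $M$ loops.

The main theorem of Angeli et al. [2] turns a solution on a path-complete graph into a common Lyapunov function
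$$x\mapsto\min_i\ \max_{s\in S_i}V_s(x), \tag{2}$$
where the sets $S_i$ come from the observer automaton. In general this function is not quadratic, or even differentiable. The same paper gives a sufficient condition for replacing it by the sum of the pieces. It ends by asking how to decide whether one graph is better than another, a problem also raised in [1].

Philippe et al. [3] later gave a sufficient condition for this comparison, in the form of a linear program. Exact characterizations are known when the comparison must hold for *all* templates of functions [4], for all templates closed under minimum or under maximum [5], or for all templates closed under addition [6]. These do not settle the quadratic case. Indeed, Jongeneel and Jungers [7] show that the characterization of [6] fails for quadratic forms and invertible linear maps.

We first ask when (2) can be replaced by a quadratic function. Theorem 1, in Section 3, shows that the linear programming condition of [3, 6], with target $\mathbf G^\star$, is necessary as well as sufficient. Subsection 3.2 finds the exact worst-case length of (2). In Section 4 we replace $\mathbf G^\star$ by an arbitrary target graph. Theorem 2 characterizes the resulting order, and Theorem 3 shows that it is undecidable already for targets with two nodes. The only deep result we use is $\mathrm{MIP}^*=\mathrm{RE}$ [8], which enters in Theorem 3.

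## 2. Preliminaries

A solution is *strict* if all inequalities (1) are strict. A system $\mathcal A$ has a strict solution on $\mathbf G$ if and only if $(1+\varepsilon)\mathcal A$ has a solution for some $\varepsilon>0$. A graph is *complete* if every node has an outgoing edge with every label. Complete graphs are path-complete.

For a vector $\mu$ and matrices $V_s$, put $\mu\cdot V=\sum_s\mu_sV_s$. For nonnegative vectors $\mu,\nu$ on $S$, write $\mu\xrightarrow{\sigma}\nu$ if the edges labeled $\sigma$ can be given nonnegative weights with total $\mu_s$ leaving, and total $\nu_s$ entering, each node $s$. Summing (1) with these weights gives
$$\mu\xrightarrow{\sigma}\nu\quad\Longrightarrow\quad A_\sigma^\top(\nu\cdot V)A_\sigma\preceq\mu\cdot V. \tag{3}$$

**Definition 1 (Balanced graph).** A graph is *balanced* if some probability vector $\pi$ satisfies $\pi\xrightarrow{\sigma}\pi$ for every mode $\sigma$.

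This is a linear program of size polynomial in the graph.

**Definition 2 (Induced formula).** An *induced formula* for $\mathbf G$ is a function $\Phi:(0,\infty)^S\to\mathbb R$ with $\Phi(t\mathbf 1)=t$ for all $t>0$, such that
$$\Phi\big((V_s(A_\sigma x))_s\big)\le\Phi\big((V_s(x))_s\big)$$
for every system, every solution on $\mathbf G$, and all $\sigma,x$ with $A_\sigma x\neq0$.

We use the standard dual of (1); see [9] for dual certificates of this kind. For matrices $X=(X_e)_{e\in E}$, let
$$\mathrm{in}_s(X)=\sum_{e=(p,s,\sigma)}A_\sigma X_eA_\sigma^\top,\qquad \mathrm{out}_s(X)=\sum_{e=(s,q,\sigma)}X_e.$$

**Lemma 1.** *A system has no strict solution on $\mathbf G$ if and only if there are $X_e\succeq0$, not all zero, with $\mathrm{in}_s(X)\succeq\mathrm{out}_s(X)$ for all $s$.*

*Proof.* As the $V_s$ range over symmetric matrices, the tuples $\big((V_s)_s,(V_p-A_\sigma^\top V_qA_\sigma)_e\big)$ form a subspace. By separation, it contains no positive definite tuple exactly when it is orthogonal to a nonzero positive semidefinite tuple $((Z_s),(X_e))$. Orthogonality means $Z_s=\mathrm{in}_s(X)-\mathrm{out}_s(X)$, so $X=0$ would force $Z=0$. ∎

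## 3. Induced quadratic Lyapunov functions

Our tool is a matrix analogue of a periodic switching sequence.

**Definition 3 (Pattern).** A *pattern* consists of an orthogonal matrix $U$ and orthogonal projections $\Pi_1,\dots,\Pi_M$ with sum $I$. The graph $\mathbf G$ *carries* it if there are matrices $X_e\succeq0$ such that, for all $\sigma$ and $s$,
$$\sum_{e\text{ labeled }\sigma}X_e=\Pi_\sigma,\qquad N_s:=\sum_{e\text{ leaving }s}X_e=U\Big(\sum_{e\text{ entering }s}X_e\Big)U^\top .$$
The pattern is *irreducible* if $U$ and the $\Pi_\sigma$ have no common nontrivial invariant subspace.

A periodic word gives a pattern in which $U$ is a cyclic shift and $\Pi_\sigma$ selects the positions of the letter $\sigma$. The graph $\mathbf G^\star$ carries every pattern.

In Definition 3, an edge labeled $\sigma$ has $X_e=\Pi_\sigma X_e\Pi_\sigma$. Hence $N_s$ commutes with all $\Pi_\sigma$ and all $U\Pi_\sigma U^\top$, and
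$$\sum_{e=(s,\cdot,\sigma)}X_e=N_s\Pi_\sigma,\qquad \sum_{e=(\cdot,s,\sigma)}X_e=U^\top N_sU\,\Pi_\sigma,\qquad \sum_sN_s=I. \tag{4}$$

To a pattern and $\varepsilon\ge0$ we attach the system $\mathcal A_\varepsilon$ with matrices
$$(1+\varepsilon)\,U\big(\Pi_\sigma+\varepsilon(I-\Pi_\sigma)\big).$$
They are invertible when $\varepsilon>0$. A strict solution for $\mathcal A_0$ remains strict for small $\varepsilon$.

**Lemma 2.** *(a) If $\mathbf G$ carries a pattern, then $\mathcal A_\varepsilon$ has no solution on $\mathbf G$ for any $\varepsilon>0$.*

*(b) If a pattern is irreducible and $\mathcal A_0$ has no strict solution on $\mathbf G$, then $\mathbf G$ carries it.*

*Proof.* (a) The matrices $X_e$ satisfy $\mathrm{in}_s=\mathrm{out}_s$ for the system $\mathcal A_\varepsilon/(1+\varepsilon)$. By Lemma 1, that system has no strict solution.

(b) Take $X$ from Lemma 1. Summing traces over the nodes gives $\sum_e\operatorname{tr}(\Pi_{\sigma(e)}X_e)\ge\sum_e\operatorname{tr}X_e$, where $\sigma(e)$ is the label of $e$. Thus $X_e=\Pi_{\sigma(e)}X_e\Pi_{\sigma(e)}$ for all $e$, and $\mathrm{in}_s=\mathrm{out}_s$ for all $s$. The nonzero matrix $\sum_eX_e$ therefore commutes with $U$ and every $\Pi_\sigma$. Its eigenspaces are invariant, so it equals $tI$ with $t>0$. Divide $X$ by $t$. ∎

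Fix an orthogonal $M\times M$ matrix $U$ whose first column has no zero entry, and let $\Pi_\sigma=e_\sigma e_\sigma^\top$. We call this the *test pattern*, and denote its systems by $\mathcal A^\star_\varepsilon$.

**Theorem 1 (Induced quadratic Lyapunov function).** *For a path-complete graph $\mathbf G$, the following are equivalent.*

1. *$\mathbf G$ is balanced.*
2. *There is a probability vector $\pi$ such that $\pi\cdot V$ is a common quadratic Lyapunov function, for every system and every solution $V$ on $\mathbf G$.*
3. *Every system with a solution on $\mathbf G$ has a common quadratic Lyapunov function.*
4. *$\mathbf G$ has a differentiable induced formula.*
5. *$\mathcal A_0^\star$ has no strict solution on $\mathbf G$.*

*These properties can be decided in polynomial time. If they fail, then for all small $\varepsilon>0$ the system $\mathcal A_\varepsilon^\star$ has a strict solution on $\mathbf G$ and no common quadratic Lyapunov function.*

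We give an example, and then the proof in Subsection 3.1.

**Example 1.** For $M=2$ we may take
$$\mathcal A_0^\star=\left(\frac1{\sqrt2}\begin{pmatrix}1&0\\1&0\end{pmatrix},\ \frac1{\sqrt2}\begin{pmatrix}0&1\\0&-1\end{pmatrix}\right),$$
the classical example of Ando and Shih [10]. Thus, if a graph improves on common quadratic Lyapunov functions for some pair of matrices, in any dimension, it already does so for this pair.

### 3.1 Existence of an induced quadratic function

*Proof of Theorem 1.* The implication $1\Rightarrow2$ is (3), and is known [3]. Clearly 2 implies 3 and 4.

Suppose that 5 fails, and let $V'$ be a strict solution for $\mathcal A_0^\star$. It is also strict for $\mathcal A^\star_\varepsilon$ when $\varepsilon>0$ is small. By Lemma 2(a) applied to $\mathbf G^\star$, that system has no common quadratic Lyapunov function. So 3 fails, and the last assertion holds.

Still assuming that 5 fails, suppose that $\Phi$ is a differentiable induced formula. The entries of $\xi=\nabla\Phi(\mathbf 1)$ sum to one. The matrices of $\mathcal A^\star_0$ are contractions, so $V_s=I+\delta V'_s$ is a strict solution for every $\delta>0$. Choose $\delta$ so that $W=\xi\cdot V\succ0$. Then choose $\varepsilon>0$ so that $V$ is a solution for $\mathcal A^\star_\varepsilon=(B_\sigma)_\sigma$.

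The matrices $1\oplus V_s$ form a solution for the system $(1\oplus B_\sigma)_\sigma$. At the point $(1,\sqrt t\,y)$, Definition 2 gives
$$\Phi\big((1+tV_s(B_\sigma y))_s\big)\le\Phi\big((1+tV_s(y))_s\big)\qquad(t\ge0).$$
Differentiating at $t=0$ yields $W(B_\sigma y)\le W(y)$, which is impossible. So 4 fails too.

It remains to prove $5\Rightarrow1$. An invariant subspace of the test pattern is a coordinate subspace, and its orthogonal complement is also invariant. Whichever of the two contains $e_1$ contains $Ue_1$, and so is the whole space. The pattern is thus irreducible, and $\mathbf G$ carries it by Lemma 2(b).

Each $N_s$ commutes with all $\Pi_\sigma$ and with $U\Pi_1U^\top$. It is therefore diagonal and has $Ue_1$ as an eigenvector, which forces $N_s=\pi_sI$. By (4), $\pi$ is a probability vector, and the weights $\operatorname{tr}X_e$ show that $\pi\xrightarrow{\sigma}\pi$ for every $\sigma$. ∎

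### 3.2 The observer formula cannot be shortened in general

For a word $w$, let $\mathrm{End}(w)$ and $\mathrm{Start}(w)$ be the sets of last and first nodes of paths labeled $w$. The formula of [2, Theorem 1] and its dual [2, Remark 3] can be written
$$\Phi_+(v)=\min_w\max_{s\in\mathrm{End}(w)}v_s,\qquad \Phi_-(v)=\max_w\min_{s\in\mathrm{Start}(w)}v_s .$$
Restricting to the terminal component of the observer, as in [2], does not change $\Phi_+$, because $\mathrm{End}(uw)\subseteq\mathrm{End}(w)$. The same holds for the dual.

**Proposition 1.** *Let $\mathbf G$ be path-complete with $r\ge2$ nodes. Every induced formula satisfies $\Phi_-\le\Phi\le\Phi_+$, and $\Phi_+$ is a minimum of at most $\binom r{\lfloor r/2\rfloor}$ maxima. For each $r$, some graph on three modes has a unique induced formula, and that formula needs this many maxima.*

*Proof.* Suppose $v'_q\le v_p$ on all edges $(p,q,\sigma)$ with a given label $\sigma$. Then $\Phi(v')\le\Phi(v)$. To see this, use diagonal pieces as in [11]: take $V_s=\operatorname{diag}(v_s,v'_s)$, $A_\sigma=e_2e_1^\top$, the other matrices zero, and $x=e_1$.

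Let $w=\sigma_1\cdots\sigma_k$ be nonempty and $t=\max_{s\in\mathrm{End}(w)}v_s$. For $0\le i<k$, let $v^i$ equal $t$ on $\mathrm{End}(\sigma_1\cdots\sigma_i)$ and $\max_sv_s$ elsewhere. Put $v^k=v$. Then $v^0=t\mathbf 1$ and $\Phi(v^{i+1})\le\Phi(v^i)$, so $\Phi(v)\le t$. This proves $\Phi\le\Phi_+$. Reversing edges and inequalities gives $\Phi\ge\Phi_-$.

Only the inclusion-minimal sets matter in $\Phi_+$, and Sperner's theorem bounds their number.

For sharpness, let $S=[r]$ and $k=\lfloor r/2\rfloor$. Let modes 1 and 2 act as permutations generating the symmetric group. Let mode 3 label all edges from $\{k,\dots,r\}$ to $\{1,\dots,k\}$. Apart from $S$, the sets $\mathrm{End}(w)$ are all the $k$-sets, and the sets $\mathrm{Start}(w)$ are all the $(r-k+1)$-sets. So the graph is path-complete, and both $\Phi_\pm(v)$ equal the $k$-th smallest entry of $v$. Evaluating on vectors with entries in $\{1,2\}$ shows that any expression (2) for this function contains every $k$-set. ∎

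## 4. The order on path-complete graphs

**Definition 4 (Ordering).** We write $\mathbf G\le\mathbf H$ if every system, of any dimension, with a strict solution on $\mathbf G$ has one on $\mathbf H$.

Equivalently, the bound on the joint spectral radius given by $\mathbf H$ is never worse than that given by $\mathbf G$. One may instead use non-strict solutions, or restrict to invertible matrices. Theorem 3 covers all these conventions.

### 4.1 Ordering by patterns

**Theorem 2.** *$\mathbf G\le\mathbf H$ if and only if $\mathbf G$ carries every pattern that $\mathbf H$ carries. If this fails, some system of invertible matrices has a strict solution on $\mathbf G$ and no solution on $\mathbf H$.*

*Proof.* Every pattern is an orthogonal direct sum of irreducible ones. A graph carries a direct sum exactly when it carries each summand, as one sees by compressing the $X_e$ or taking their direct sums. So if the condition fails, it fails for an irreducible pattern. By Lemma 2, its system $\mathcal A_\varepsilon$ is the required counterexample for small $\varepsilon>0$.

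Now assume the condition, and let $\mathcal A$ have no strict solution on $\mathbf H$. Strict solutions on the strongly connected components combine into one on the whole graph, by rescaling them in topological order (see also [12]). So some component, necessarily with an edge, has no strict solution. We work in this component.

The certificates $X$ of Lemma 1 with total trace one form a nonempty compact convex set. Fix an outgoing edge at each node $t$, and obtain $X'$ from $X$ by adding $\mathrm{in}_t(X)-\mathrm{out}_t(X)$ on that edge. Then
$$\mathrm{out}_t(X')=\mathrm{in}_t(X)\preceq\mathrm{in}_t(X').$$
Thus $X\mapsto X'/\sum_e\operatorname{tr}X'_e$ maps the set continuously into itself. Brouwer's theorem gives $X$ and $\gamma\ge1$ with $\mathrm{in}_t(X)=\gamma^2\,\mathrm{out}_t(X)$ for all $t$.

We turn $X$ into a pattern by a "lurking isometry" argument, as in [13]. Every edge lies on a cycle, so there are integers $d_e\ge n$ whose incoming and outgoing sums agree at each node. Write $X_e=L_eL_e^\top$ with $L_e$ of size $n\times d_e$. The block rows
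$$F_t=[\gamma^{-1}A_{\sigma(e)}L_e]_{e\text{ entering }t},\qquad F'_t=[L_e]_{e\text{ leaving }t}$$
have the same size, and $F_tF_t^\top=F'_tF_t'^\top$. Hence $F_t=F'_tU_t$ for some orthogonal $U_t$.

Together the $U_t$ define an orthogonal map $U$ of $\bigoplus_e\mathbb R^{d_e}$, which sends the summands entering $t$ onto those leaving $t$. Let $\Pi_\sigma$ project onto the summands labeled $\sigma$, and put $L=[L_e]_e$. Then
$$A_\sigma L\Pi_\sigma=\gamma LU\Pi_\sigma .$$
The coordinate projections show that $\mathbf H$ carries this pattern. So $\mathbf G$ carries it, with matrices $\hat X_f$, say. The matrices $L\hat X_fL^\top$ sum to $LL^\top\ne0$ and satisfy $\mathrm{in}_s=\gamma^2\mathrm{out}_s$ on $\mathbf G$. By Lemma 1, $\mathcal A$ has no strict solution on $\mathbf G$. ∎

### 4.2 The order is undecidable

Distinguish one mode $\tau$. Let $\mathbf H_M$ have two nodes $h_0,h_1$. From each node, the edge labeled $\tau$ goes to $h_1$ and the edges with other labels go to $h_0$. This graph is complete, so a solution $(W_0,W_1)$ induces the common Lyapunov function $\min(W_0(x),W_1(x))$.

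**Theorem 3.** *From a Turing machine one can compute $M$ and a complete, strongly connected graph $\mathbf G$ on $M$ modes with the following properties.*

*(a) If the machine does not halt, every system with a solution on $\mathbf G$ has a solution on $\mathbf H_M$.*

*(b) If it halts, some system of invertible matrices has a strict solution on $\mathbf G$ and no solution on $\mathbf H_M$.*

*In particular, it is undecidable whether $\mathbf G\le\mathbf H_M$.*

By scaling, (a) also holds for strict solutions. The proof passes from nonlocal games to an interpolation problem, and from there to graphs.

### 4.3 From games to interpolation

A *game* is a finite rational array $c=(c_{xayb})$. Here $x,y$ are questions to two players and $a,b$ are their answers. The answer sets may depend on the question. A *strategy* consists of real positive semidefinite matrices $R_{xa},B_{yb}$ of a common size, such that
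$$\sum_aR_{xa}=\rho\ \text{ for all }x,\qquad \operatorname{tr}\rho=1,\qquad \sum_bB_{yb}=I\ \text{ for all }y.$$
Its *score* is $\sum c_{xayb}\operatorname{tr}(R_{xa}B_{yb})$, and $\omega(c)$ is the supremum of the scores. By Naimark dilation, the $B_{yb}$ may be taken to be projections. We will use the elementary fact that
$$X_b\succeq0,\ \sum_bX_b=T\quad\Longrightarrow\quad X_b=T^{1/2}B_bT^{1/2}\ \text{ for some }B_b\succeq0\text{ with }\sum_bB_b=I. \tag{5}$$

The number $\omega(c)$ is the usual finite-dimensional entangled value. A tensor product strategy gives the $R_{xa}$ by a partial trace. Conversely, apply (5) to the $R_{xa}$ and share the state $\operatorname{vec}\rho^{1/2}$. Complex matrices are replaced by real ones of twice the size.

**Theorem (Ji, Natarajan, Vidick, Wright and Yuen [8]).** *From a Turing machine one can compute a game $c$ such that $\omega(c)=1$ if the machine halts, and $\omega(c)\le\frac12$ otherwise.*

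We need the second player to have only two questions. We let that player sample the original question, an idea borrowed from the introspection technique of [14]. The sampling is checked by a variant of the CHSH test [15].

**Lemma 3.** *Let $c$ be a game whose second player has question set $\{0,1\}^k$, and let $\varepsilon>0$ be rational. One can compute a game $c'$ with $\omega(c)\le\omega(c')\le\omega(c)+\varepsilon$ whose second player has two questions, the first with $2^k$ answers.*

*Proof.* Denote the second player's two families in $c'$ by $(P_z)_{z\in\{0,1\}^k}$ and $(Q_{yb})_{y,b}$. For each nonzero $v\in\{0,1\}^k$, fix an index $l$ with $v_l=1$ and put
$$Z_v=\sum_z(-1)^{z_l}P_z,\qquad X_v=\sum_{y,b}(-1)^{v\cdot y}Q_{yb},\qquad O_{v,\pm}=\frac{3Z_v\pm4X_v}5 .$$
The first player receives either an old question $x$, with answers $(a,z)$, or a question $t=(v,\pm)$, with answers $0,1$. The score is $F-\Lambda\eta$, where the integer $\Lambda$ is chosen below and
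$$F=2^k\sum c_{xayb}\operatorname{tr}(R_{xaz}Q_{yb}),$$
$$\eta=\sum_{x,a,z}\operatorname{tr}\big(R_{xaz}(I-P_z)\big)+\sum_t\Big(1-\operatorname{tr}\big((R_{t0}-R_{t1})O_t\big)\Big).$$
Constants are allowed in a score, since the traces for any pair of questions sum to one.

*Lower bound.* Given a strategy for $c$, let $u_y=2^{-k/2}((-1)^{y\cdot z})_z$ and set
$$P_z=e_ze_z^\top\otimes I,\qquad Q_{yb}=u_yu_y^\top\otimes B_{yb},\qquad R_{xaz}=2^{-k}e_ze_z^\top\otimes R_{xa}.$$
Then $Z_v$ and $X_v$ are anticommuting involutions acting on the first factor. So each $O_t$ is an involution commuting with $\rho'=2^{-k}I\otimes\rho$. Take $R_{t0},R_{t1}=\rho'(I\pm O_t)/2$. This gives $\eta=0$, and $F$ is the original score.

*Upper bound.* Take a strategy for $c'$ in which the $P_z$ and $Q_{yb}$ are projections. All implied constants below are computable from $c$ and independent of $\Lambda$ and of the dimension.

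Let $D_v=Z_vX_v+X_vZ_v$, so that $O_{v,\pm}^2=I\pm\frac{12}{25}D_v$. We have
$$\operatorname{tr}((R_{t0}-R_{t1})O_t)\le\operatorname{tr}(\rho|O_t|),\qquad \sqrt{1+u}+\sqrt{1-u}\le2-u^2/4\quad(|u|\le1).$$
Thus the two terms $t=(v,\pm)$ together contribute at least $\frac{36}{625}\operatorname{tr}(\rho D_v^2)$ to $\eta$. Consequently
$$0\le\eta=O(1),\qquad \operatorname{tr}\big(R_{xaz}(I-P_z)\big)\le\eta,\qquad \operatorname{tr}(\rho D_v^2)=O(\eta).$$

Let $\mathcal D(T)=\sum_zP_zTP_z$. This map is self-adjoint for the trace pairing and contracts the trace norm $\|\cdot\|_1$. Cauchy–Schwarz gives $\|R_{xaz}-P_zR_{xaz}P_z\|_1\le2\sqrt\eta$. Hence $\mathcal D$ moves both $R_{xa}:=\sum_zR_{xaz}$ and $\rho$ by $O(\sqrt\eta)$ in trace norm. With $\tilde B_{yb}=2^k\mathcal D(Q_{yb})$, we get
$$F=\sum c_{xayb}\operatorname{tr}(R_{xa}\tilde B_{yb})+O(\sqrt\eta).$$

Fourier inversion gives
$$T_y:=\sum_b\tilde B_{yb}=I+\sum_{v\ne0}(-1)^{v\cdot y}\mathcal D(X_v).$$
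Since $\mathcal D(D_v)=2Z_v\mathcal D(X_v)$ and these two factors commute, $4\mathcal D(X_v)^2=\mathcal D(D_v)^2\preceq\mathcal D(D_v^2)$. Therefore
$$4\operatorname{tr}\big(\rho\,\mathcal D(X_v)^2\big)\le\operatorname{tr}\big(\mathcal D(\rho)D_v^2\big)=O(\sqrt\eta).$$
In the Frobenius norm, it follows that $\|(T_y-I)\rho^{1/2}\|_2=O(\eta^{1/4})$. As $(T_y^{1/2}-I)^2\preceq(T_y-I)^2$ and $R_{xa}\preceq\rho$, we also have $\|(T_y^{1/2}-I)R_{xa}^{1/2}\|_2=O(\eta^{1/4})$.

Use (5) to write $\tilde B_{yb}=T_y^{1/2}B_{yb}T_y^{1/2}$. Then
$$\operatorname{tr}(R_{xa}\tilde B_{yb})=\|B_{yb}^{1/2}T_y^{1/2}R_{xa}^{1/2}\|_2^2=\operatorname{tr}(R_{xa}B_{yb})+O(\eta^{1/4}).$$
So $F\le\omega(c)+C_0\eta^{1/4}$ for a computable $C_0$. Any $\Lambda\ge C_0^4/\varepsilon^3$ ensures $C_0\eta^{1/4}-\Lambda\eta\le\varepsilon$. ∎

A family $(Y_p)$ of symmetric matrices, indexed by a poset, is *monotone* if $q\le p$ implies $Y_q\preceq Y_p$. The next statement is in the spirit of Kavruk's link between Riesz interpolation and Connes' embedding problem [16].

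**Proposition 2.** *From a Turing machine one can compute a finite poset $\mathcal P$ and vectors $\alpha_0,\alpha_1,\beta_1,\dots,\beta_m\in\mathbb Z^{\mathcal P}$, each with sum zero, such that the following hold.*

*(a) If the machine does not halt, then for every monotone $Y$ there is a symmetric $W$ with $\beta_j\cdot Y\preceq W\preceq\alpha_i\cdot Y$ for all $i,j$.*

*(b) If it halts, there are a monotone $Y$ and orthogonal projections with $P_0+P_1=Q_1+\dots+Q_m=I$ such that*
$$\sum_j\operatorname{tr}\big(Q_j(\beta_j\cdot Y)\big)-\sum_i\operatorname{tr}\big(P_i(\alpha_i\cdot Y)\big)>0. \tag{6}$$

*Proof.* Pad the game of [8] with dummy questions, so that Lemma 3 applies. Apply it twice with $\varepsilon=1/8$, the second time with $k=1$. Subtract $3/4$ from the score and clear denominators. The resulting integer game $c$ has $\omega(c)>0$ exactly when the machine halts. Its second player has two families, $(P_0,P_1)$ and $(Q_1,\dots,Q_m)$.

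For each question $x$ with answers $1,\dots,r_x$, take a chain $(x,0)<\dots<(x,r_x)$. Form $\mathcal P$ by identifying all the bottoms, and all the tops. The differences $R_{xa}=Y_{(x,a)}-Y_{(x,a-1)}$ of monotone families are exactly the first player's strategies, without the normalization $\operatorname{tr}\rho=1$. Define the vectors by
$$\alpha_i\cdot Y=-\sum_{x,a}c_{xa1i}R_{xa},\qquad \beta_j\cdot Y=\sum_{x,a}c_{xa2j}R_{xa}.$$
The left side of (6) is then the score, which proves (b).

For (a), consider the tuples $((Y'_i),(Y''_j))$ for which some $W$ satisfies $Y''_j\preceq W\preceq Y'_i$ for all $i,j$. They form a convex cone, which is closed because $W$ is bounded in terms of the tuple. Suppose $((\alpha_i\cdot Y),(\beta_j\cdot Y))$ lies outside it. Separation gives (6) with positive semidefinite matrices $P_i,Q_j$ having equal sums $\sum_iP_i=\sum_jQ_j=T$. Apply (5) to both families and replace $Y_p$ by $T^{1/2}Y_pT^{1/2}$. After normalization, this is a strategy with positive score, so the machine halts. ∎

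### 4.4 From interpolation to graphs

Both parts of Proposition 2 survive adding a common vector to all $\alpha_i,\beta_j$, and adjoining isolated points to $\mathcal P$. Subtract $r\mathbf 1$ from every vector, with $r$ a positive integer so large that all $\beta_j\le0$. Then adjoin a set $C$ of $r|\mathcal P|$ isolated points, on which every vector equals $1$. We keep the name $\mathcal P$ for the enlarged poset. All sums are again zero, and there are maps $g_j:C\to\mathcal P\setminus C$ with
$$\beta_j(q)=-|g_j^{-1}(q)|\qquad(q\notin C).$$
Let $\Gamma$ be $|\mathcal P|$ times the largest $\ell_1$ norm of the vectors, and let $K=2\Gamma$.

The nodes of $\mathbf G$ are three layers $S_0=\mathcal P\times\{0,1,2\}$ and a set $\Omega$ of size $3K|\mathcal P|$. For zero-sum vectors $u_0,u_1,u_2$, let $[u_0,u_1,u_2]$ be the vector equal to $K+u_i(p)$ at $(p,i)$ and to $1$ on $\Omega$. Put
$$\pi=[\alpha_0,\alpha_1,0],\qquad \mu(u)=[\alpha_0,\alpha_0,u].$$
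The entries of $\pi$ are positive integers. Choose $g:\Omega\to S_0$ with $|g^{-1}(s)|=\pi_s$. There are $M=m+3$ modes, with the following edges.

| Mode | Edges |
|---|---|
| $\tau$ | $(p,0)\to(p,1)$ for all $p$; $(p,1)\to(q,2)$ for $q\le p$; $(p,2)\to(q,0)$ for all $p,q$; a loop at each node of $\Omega$ |
| $j\in[m]$ | a loop at every node; $(p,1)\to(q,1)$ for all $p,q$; $(d,2)\to(g_j(d),2)$ for $d\in C$ |
| $\kappa$ | all edges within $S_0$, including loops; one cycle through all of $\Omega$ |
| $\lambda$ | all edges from $S_0$ to $\Omega$; $o\to g(o)$ for $o\in\Omega$ |

This graph is complete, and its $\lambda$-edges make it strongly connected.

*Proof of Theorem 3(a).* Let $V$ be a solution on $\mathbf G$. Put $W_0=\pi\cdot V$ and $V^0=\mu(0)\cdot V$. For $\sigma\in\{\tau,\kappa,\lambda\}$, write $\beta_\sigma=\beta_1$. We first construct, for every mode, a matrix $L_\sigma$ with
$$L_\sigma\preceq W_0,\qquad L_\sigma\preceq V^0,\qquad L_\sigma\preceq\mu(2\beta_\sigma)\cdot V. \tag{7}$$

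*Step 1: the modes $\sigma\ne\tau$.* Each of the nonnegative vectors $\nu=\pi,\ \mu(0),\ \mu(2\beta_\sigma)$ satisfies $\nu\xrightarrow{\sigma}\pi$. For $\kappa$ and $\lambda$, this holds because all three have mass $|\Omega|$ on $S_0$. For $j$, rearrange layer 1 freely, and in the case of $\mu(2\beta_j)$ move two units from each $(d,2)$ to $(g_j(d),2)$. The remaining mass uses the loops. By (3), $L_\sigma=A_\sigma^\top W_0A_\sigma$ satisfies (7).

*Step 2: the mode $\tau$.* Put $Y_p=V_{(p,1)}$ and $Y'_p=A_\tau^\top V_{(p,2)}A_\tau$. Then $Y'_q\preceq Y_p$ whenever $q\le p$. Define
$$\Delta=\sum_p(Y_p-Y'_p)\succeq0,\qquad \tilde Y_p=Y_p+|\{q:q<p\}|\,\Delta .$$
For $q<p$ we have $\tilde Y_p-\tilde Y_q\succeq Y'_q-Y_q+\Delta\succeq0$, so $\tilde Y$ is monotone. Moreover
$$0\preceq\tilde Y_p-Y_p\preceq\tilde Y_p-Y'_p\preceq|\mathcal P|\Delta.$$
Proposition 2(a), applied to $\tilde Y$, therefore gives $W$ with
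$$\beta_j\cdot Y'-\Gamma\Delta\preceq W\preceq\alpha_i\cdot Y+\Gamma\Delta .$$
Since $K=2\Gamma$, the matrix $\hat W=W+\Gamma\Delta+K\sum_pY'_p$ satisfies
$$(K\mathbf 1+\beta_j)\cdot Y'\preceq\hat W\preceq(K\mathbf 1+\alpha_i)\cdot Y\qquad\text{for all }i,j. \tag{8}$$

Let $\nu'$ be $\mu(0)$ with its entries on layer 2 replaced by zero, and set $L_\tau=\hat W+A_\tau^\top(\nu'\cdot V)A_\tau$. If $\nu$ is one of $\pi,\mu(0),\mu(2\beta_1)$ with its entries on layer 1 replaced by zero, then $\nu\xrightarrow{\tau}\nu'$. So (3) and the right side of (8) give (7) for $\tau$. The left side of (8) gives
$$0\preceq A_\tau^\top\big(\mu(\beta_j)\cdot V\big)A_\tau\preceq L_\tau\qquad(j\in[m]). \tag{9}$$

*Step 3: the second piece.* Let $J$ be the orthogonal projection onto the range of $A_\tau$, and let $J'=I-J$. Define the quadratic form
$$W'(x)=\min\{L_\tau(z):A_\tau z=Jx\}.$$
Then $A_\tau^\top W'A_\tau\preceq L_\tau$. Since $\mu(\beta_\sigma)$ is the average of $\mu(0)$ and $\mu(2\beta_\sigma)$, (9) and (7) give
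$$W'\succeq J\big(\mu(\beta_\sigma)\cdot V\big)J\succeq\tfrac12J(V^0+L_\sigma)J\qquad\text{for every }\sigma.$$
Set $W_1=V^0-JV^0J+W'+\theta J'$. Its compression $JW_1J=W'$ is positive definite on the range of $J$, so $W_1\succ0$ for large $\theta$.

For each $\sigma$, the matrix $D=V^0-L_\sigma$ is positive semidefinite, so $JDJ\preceq2D+2J'DJ'$. For large $\theta$ it follows that
$$W_1-L_\sigma\succeq D-\tfrac12JDJ+\theta J'\succeq\theta J'-J'DJ'\succeq0.$$
Thus every $L_\sigma$ lies below both $W_0$ and $W_1$. Also $A_\tau^\top W_1A_\tau\preceq L_\tau$, and $A_\sigma^\top W_0A_\sigma=L_\sigma$ for $\sigma\ne\tau$. Hence $(W_0,W_1)$ is a solution on $\mathbf H_M$. ∎

*Proof of Theorem 3(b).* Take $Y,P_i,Q_j$ on $\mathbb R^n$ satisfying (6). By Theorem 2, it suffices to find a pattern carried by $\mathbf H_M$ and not by $\mathbf G$.

*Step 1: the pattern.* Its space is
$$\mathcal E\oplus\mathcal K_1\oplus\mathcal K_2\oplus\mathcal K_\kappa\oplus\mathcal K_\lambda,$$
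where $\mathcal E$ is a copy of $P_0\mathbb R^n$ and the other summands are copies of $\mathbb R^n$. The ranges of $\Pi_\tau,\Pi_j,\Pi_\kappa,\Pi_\lambda$ are $\mathcal E\oplus\mathcal K_1$, $Q_j\mathcal K_2$, $\mathcal K_\kappa$, $\mathcal K_\lambda$ respectively. Put
$$\mathcal K_0=\mathcal E\oplus P_1\mathcal K_1\cong\mathbb R^n,\qquad \mathcal H_0=\mathcal K_0\oplus\mathcal K_\kappa\oplus\mathcal K_\lambda .$$
Let $U$ map $\mathcal E$ onto $P_0\mathcal K_1$, and $\mathcal K_1$ onto $\mathcal K_2$, by the natural identifications. Let it map $\mathcal K_2\oplus\mathcal K_\kappa\oplus\mathcal K_\lambda$ isometrically onto $\mathcal H_0$, in such a way that
$$U\mathcal K_2=\{(x,F_1x,F_2x):x\in\mathbb R^n\},\qquad F_1=\operatorname{diag}(1,\dots,n),\quad F_2=I+\mathbf 1\mathbf 1^\top .$$

The graph $\mathbf H_M$ carries this pattern. On the edges leaving $h_0$ with labels $\tau,\kappa,\lambda$, put the projections onto $\mathcal K_0,\mathcal K_\kappa,\mathcal K_\lambda$. On the edges leaving $h_1$ with labels $\tau,j$, put those onto $P_0\mathcal K_1,Q_j\mathcal K_2$. Put zero elsewhere.

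Suppose that $\mathbf G$ also carries it, with matrices $X_e$ and $N_s$.

*Step 2: each $N_s$ is scalar on $\mathcal H_0$.* The matrix $N_s$ commutes with all $\Pi_\sigma$ and $U\Pi_\sigma U^\top$. It therefore preserves $\mathcal H_0$, $\mathcal K_\kappa$, $\mathcal K_\lambda$ and $U\mathcal K_2$. On $\mathcal H_0$ it is thus block diagonal, with blocks $N^0,N^1,N^2$ satisfying $N^iF_i=F_iN^0$ for $i=1,2$.

The matrix $F_i^2N^0=F_iN^iF_i$ is symmetric, so $N^0$ commutes with $F_i^2$, and hence with $F_i$. Then $N^0$ is diagonal and has $\mathbf 1$ as an eigenvector. So it is scalar, and $N_s=\nu_sI$ on $\mathcal H_0$ for a probability vector $\nu$.

For $\sigma\in\{\kappa,\lambda\}$, both $\mathcal K_\sigma$ and $U\mathcal K_\sigma$ lie in $\mathcal H_0$. Taking traces in (4) gives $\nu\xrightarrow{\sigma}\nu$. The mode $\kappa$ forces $\nu$ to be constant on $\Omega$, and $\lambda$ then forces $\nu$ to be proportional to $\pi$. Multiply all $X_e$ by one positive constant so that $N_s=\pi_sI$ on $\mathcal H_0$. The first two identities in (4) remain valid.

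*Step 3: layer 1.* The edge $(p,0)\to(p,1)$ is the only $\tau$-edge leaving its source, and the only one entering its target. By (4),
$$N_{(p,0)}\Pi_\tau=U^\top N_{(p,1)}U\Pi_\tau.$$
Applying this on $\mathcal E\subseteq\mathcal H_0$ shows that $N_{(p,1)}$ acts on $P_0\mathcal K_1$ as the scalar $K+\alpha_0(p)$. On $P_1\mathcal K_1\subseteq\mathcal H_0$ it acts as $K+\alpha_1(p)$.

For $q\le p$, let $T_{pq}\succeq0$ be the compression to $\mathcal K_1$ of the matrix on the $\tau$-edge $(p,1)\to(q,2)$. Let $N'_q$ be the restriction of $N_{(q,2)}$ to $\mathcal K_2$. By (4),
$$\sum_qT_{pq}=KI+\sum_i\alpha_i(p)P_i,\qquad \sum_pT_{pq}=N'_q. \tag{10}$$

*Step 4: layer 2.* Each $d\in C$ is isolated, so (10) gives $N'_d=(K+1)I$. For $q\notin C$ and $j\in[m]$, consider the set
$$D=\{(q,2)\}\cup\{(d,2):g_j(d)=q\}.$$
A $j$-edge starts in $D$ if and only if it ends in $D$. Sum (4) over $D$, and use $U\mathcal K_2\subseteq\mathcal H_0$. This yields
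$$\big(N'_q+(|D|-1)(K+1)I\big)Q_j=K|D|\,Q_j,$$
that is, $N'_qQ_j=(K+\beta_j(q))Q_j$. Hence
$$N'_q=KI+\sum_j\beta_j(q)Q_j\qquad\text{for every }q\in\mathcal P.$$
Together with (10) and the monotonicity of $Y$, this gives
$$0\le\sum_{q\le p}\operatorname{tr}\big(T_{pq}(Y_p-Y_q)\big)=\sum_i\operatorname{tr}\big(P_i(\alpha_i\cdot Y)\big)-\sum_j\operatorname{tr}\big(Q_j(\beta_j\cdot Y)\big),$$
which contradicts (6). ∎

### 4.5 Consequences

**Corollary 1.** *The pairs of path-complete graphs with $\mathbf G\le\mathbf H$ are not recursively enumerable. When $\mathbf G\not\le\mathbf H$, the least dimension of a counterexample has no computable bound in terms of the graphs.*

*Proof.* In each fixed dimension, the existence of a counterexample is decidable by Tarski's theorem. So the pairs with $\mathbf G\not\le\mathbf H$ are recursively enumerable. An enumeration of the other pairs, or a computable bound on the dimension, would decide the order. ∎

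In particular, no effectively enumerable collection of lifts, simulations or linear programs can certify all valid comparisons for quadratic pieces.

**Corollary 2.** *The relation $\mathbf G\le\mathbf H$ is undecidable for path-complete graphs on two modes.*

*Proof.* Number the modes of Theorem 3 as $0,\dots,M-1$. Add to both graphs a mode $M$ with the same edges as $\kappa$. The proof of part (a) is unchanged. Replace each label $\sigma<M$ by the word $1^\sigma2$, and the label $M$ by $1^M$. Every word over $\{1,2\}$ is a prefix of a concatenation of these words. So expanding the edges into paths gives two path-complete graphs.

Expansion does not affect the existence of a strict solution. In one direction, compose the inequalities. In the other, define the intermediate pieces backwards along each path, adding a small multiple of $I$ at each step.

If the machine does not halt, apply part (a) to the matrix products given by the words. If it halts, take $\mathcal A$ from part (b), with strict solution $V$. On $(\mathbb R^n)^M$ define
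$$B_1(x_0,\dots,x_{M-1})=(0,x_0,\dots,x_{M-2}),\qquad B_2(x_0,\dots,x_{M-1})=\Big(\sum_\sigma A_\sigma x_\sigma,0,\dots,0\Big).$$
Then $B_1^M=0$, and $B_2B_1^\sigma$ maps $(x_0,x')$ to $(A_\sigma x_0+\ell_\sigma(x'),0)$ with $\ell_\sigma$ linear. For large $\theta$, the matrices $V_s\oplus\theta I$ give a strict solution on the first graph. A solution on the second would restrict, on $x'=0$, to a solution for $\mathcal A$ on $\mathbf H_M$, and there is none. ∎

## 5. Conclusion

The min-max function of [2] can be replaced by a quadratic function exactly for balanced graphs, and this can be tested in polynomial time. For an arbitrary target graph, the comparison is governed by patterns. It is undecidable for two target nodes, and also for two modes. Neither number can be lowered: one target node is covered by Theorem 1, and with one mode every path-complete graph has a strict solution exactly when the matrix has spectral radius below one.

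Our reductions do not impose both restrictions at once. They also concern the specific inequalities of $\mathbf H_M$, rather than all common Lyapunov functions that are a minimum of two quadratics. We have not settled these two variants.

## References

[1] A. A. Ahmadi, R. M. Jungers, P. A. Parrilo, M. Roozbehani. Joint spectral radius and path-complete graph Lyapunov functions. *SIAM J. Control Optim.*, 2014.

[2] D. Angeli, N. Athanasopoulos, R. M. Jungers, M. Philippe. Path-complete graphs and common Lyapunov functions. *HSCC*, 2017. arXiv:1612.03983.

[3] M. Philippe, N. Athanasopoulos, D. Angeli, R. M. Jungers. On path-complete Lyapunov functions: geometry and comparison. *IEEE Trans. Automat. Control*, 2019. arXiv:1712.00381.

[4] M. Philippe, R. M. Jungers. A complete characterization of the ordering of path-complete methods. *HSCC*, 2019.

[5] V. Debauche, M. Della Rossa, R. M. Jungers. Necessary and sufficient conditions for template-dependent ordering of path-complete Lyapunov methods. *HSCC*, 2022.

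[6] V. Debauche, M. Della Rossa, R. M. Jungers. Characterization of the ordering of path-complete stability certificates with addition-closed templates. *HSCC*, 2023.

[7] W. Jongeneel, R. M. Jungers. Ordering and refining path-complete Lyapunov functions through composition lifts. arXiv:2503.18189.

[8] Z. Ji, A. Natarajan, T. Vidick, J. Wright, H. Yuen. MIP\* = RE. arXiv:2001.04383.

[9] B. Legat, P. A. Parrilo, R. M. Jungers. Certifying unstability of switched systems using sum of squares programming. *SIAM J. Control Optim.*, 2020.

[10] T. Ando, M.-H. Shih. Simultaneous contractibility. *SIAM J. Matrix Anal. Appl.*, 1998.

[11] R. M. Jungers, A. A. Ahmadi, P. A. Parrilo, M. Roozbehani. A characterization of Lyapunov inequalities for stability of switched systems. arXiv:1608.08311.

[12] L. Ninite, R. M. Jungers. Iterative graph lifting for automatic design of path-complete stability certificates. arXiv:2607.00637.

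[13] J. Agler, J. E. McCarthy. *Pick Interpolation and Hilbert Function Spaces*. AMS, 2002.

[14] A. Natarajan, J. Wright. NEEXP ⊆ MIP\*. *FOCS*, 2019.

[15] J. F. Clauser, M. A. Horne, A. Shimony, R. A. Holt. Proposed experiment to test local hidden-variable theories. *Phys. Rev. Lett.*, 1969.

[16] A. S. Kavruk. The weak expectation property and Riesz interpolation. Preprint, 2012.
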